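\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\def\fa{\mathfrak{a}}
\def\fn{\mathfrak{n}}
\def\fs{\mathfrak{s}}
\def\cU{\mathcal{U}}
\def\bC{\mathbb{C}}
\def\bN{\mathbb{N}}
\def\bZ{\mathbb{Z}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Supp}{Supp}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\title{An elementary classification of simple Harish-Chandra modules\\
over the $N=1$ Ramond algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof that a simple weight module with
finite dimensional weight spaces over the $N=1$ Ramond algebra is a highest
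weight module, a lowest weight module or a module of the intermediate series.
The proof uses neither the $A$-cover nor the classification of Virasoro modules.
\end{abstract}

\section{Introduction}

The Ramond algebra $\fs$ is one of the two $N=1$ super extensions of the
Virasoro algebra that arose in string theory. A basic problem for such algebras
is to find all simple Harish-Chandra modules, that is, all simple weight modules
with finite dimensional weight spaces. For the Virasoro algebra this was done by
Mathieu \cite{M}; see also Martin and Piard \cite{MP}. For the $N=1$ algebras it
was done by Su \cite{S}, through long computations. Cai, Liu and L\"u \cite{CLL}
found a much shorter proof for $\fs$ by means of the $A$-cover of Billig and
Futorny \cite{BF}. Larger superconformal algebras are treated in \cite{CL,MMZ}.

The proof in \cite{CLL} decomposes an enveloping algebra as a tensor product in
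order to classify the cuspidal modules with a compatible action of
$A=\bC[t^{\pm1}]\otimes\Lambda(1)$, and then shows that the $A$-cover of a
cuspidal module is cuspidal. It imports two substantial facts about cuspidal
Virasoro modules: the central charge is zero, and the differentiators
$\sum_i(-1)^i\binom Ni L_{k+i}L_{l-i}$ act as zero for large $N$. The second fact
is obtained in \cite{BF} from Mathieu's classification and a quartic identity in
the enveloping algebra.

Here we prove the classification using only the PBW theorem, the Jacobson density
theorem and linear algebra. The idea is to compute with generating series modulo
those killed by a nonzero polynomial. A matrix identity on the weight spaces shows
that long products of generating series vanish in this sense. The density theorem
lowers the length to two. After that, one eigenvector in the completed module
gives the intermediate series explicitly.

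Several ingredients have precedents. Aiming at the vanishing of differentiators is
the idea of \cite{BF}, and the filtration of $\fs/\bC C$ by powers of $t-1$ is used
in \cite{CLL}. The calculus of local series is standard \cite{K}; it is applied to
superconformal algebras and their cuspidal modules in \cite{B,MMZ}.
Lemma \ref{long} is close to two recent results on two-sided ideals. Pham and Tan
\cite{PT} use alternating products of adjoint operators to prove that the Virasoro
enveloping algebra is simple at nonzero central charge, and \cite{SI} relates the
nonzero ideals of the Witt enveloping algebra to standard identities and Vandermonde
determinants. The reduction in Section 4 follows the usual argument of
\cite{M,CLL}. No result of these papers is assumed. The step that replaces the
Virasoro classification is Lemma \ref{descent}.

Section 2 fixes notation and records the rules for generating series. Section 3
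treats cuspidal modules. Section 4 deals with highest and lowest weight modules and
completes the classification.

We write $\bZ$, $\bN$ and $\bC$ for the integers, the positive integers and the
complex numbers. The ground field is $\bC$. Modules over $\fs$ and their submodules
are $\bZ_2$-graded, and brackets of operators are supercommutators.

\section{Preliminaries}

The Ramond algebra $\fs$ has even basis elements $L_n$ ($n\in\bZ$) and $C$, and odd
basis elements $G_n$ ($n\in\bZ$). The element $C$ is central,
and\footnote{The arXiv version of \cite{CLL} has $n^3-n$ in the first bracket. The
relative sign of the two central terms used here is the one required by the Jacobi
identity.}
\begin{align*}
[L_m,L_n]&=(n-m)L_{m+n}+\delta_{m+n,0}\tfrac{m^3-m}{12}C,\\
[L_m,G_n]&=(n-\tfrac m2)G_{m+n},\\
[G_m,G_n]&=-2L_{m+n}+\delta_{m+n,0}\tfrac{4m^2-1}{12}C.
\end{align*}
For $\lambda,b\in\bC$, the module $\Gamma(\lambda,b)$ has basis
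$\{t^i,t^i\xi\mid i\in\bZ\}$, with $C$ acting as zero and
\begin{equation}\label{gamma}
\begin{aligned}
L_mt^i&=(\lambda+i+mb)\,t^{i+m}, &
L_m(t^i\xi)&=\big(\lambda+i+m(b+\tfrac12)\big)\,t^{i+m}\xi,\\
G_mt^i&=(\lambda+i+2mb)\,t^{i+m}\xi,\quad &
G_m(t^i\xi)&=-t^{i+m}.
\end{aligned}
\end{equation}
The vectors $t^i$ have one parity and the vectors $t^i\xi$ have the other. Both
choices are allowed.

A \emph{weight module} is a direct sum $M=\bigoplus_\mu M_\mu$ of eigenspaces of
$L_0$, and $\Supp M=\{\mu\mid M_\mu\ne0\}$. It is \emph{cuspidal} if the dimensions
of the $M_\mu$ are bounded. It is a \emph{highest} (\emph{lowest}) \emph{weight
module} if it is generated by a weight vector killed by all $L_n,G_n$ with $n>0$
($n<0$).

From now on $M$ is a simple weight module with finite dimensional weight spaces.
Then $C$ acts by a scalar $c$, and we fix $\lambda$ with
$\Supp M\subseteq\lambda+\bZ$. By the PBW theorem, $M$ is a highest (lowest) weight
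module exactly when its support is bounded above (below) in $\lambda+\bZ$. We extend
elements of $M_\mu^*$ by zero on the other weight spaces and put
$M^\vee=\bigoplus_\mu M_\mu^*$. With the contragredient action, $M^\vee$ is a simple
weight module with finite dimensional weight spaces and support $-\Supp M$. For
$\phi\in M^\vee$ and an operator $u$ on $M$, we write $\phi u$ for $\phi\circ u$.

Let $\cU\subseteq\End M$ be the algebra generated by the action of $\fs$ and the
parity operator.

\begin{lemm}\label{density}
For $v\in M$ and $\phi\in M_\nu^*$ there is $u\in\cU$ with $ux=\phi(x)v$ for all
$x\in M_\nu$.
\end{lemm}
\begin{proof}
Subspaces stable under $\cU$ are $\bZ_2$-graded, so $M$ is a simple $\cU$-module in
the ungraded sense. A $\cU$-endomorphism preserves the weight spaces, hence has an
eigenvalue, hence is a scalar. Now apply the Jacobson density theorem to a basis of
$M_\nu$.
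\end{proof}

Let $R=\bC[z_1^{\pm1},\dots,z_r^{\pm1}]$, let $K$ be its field of fractions, and put
$D_z=z\,\partial/\partial z$. For any vector space $V$, the space
$V[[z_1^{\pm1},\dots,z_r^{\pm1}]]$ of all formal series is an $R$-module. A series
$F$ is \emph{torsion}, written $F\equiv0$, if $pF=0$ for some nonzero $p\in R$.
Equivalently, $F$ becomes zero after tensoring with $K$. Finitely many torsion series
are killed by a common nonzero $p$. If $p$ kills an operator valued series, it also
kills its products with operators and with series in other variables.

Consider the $\End M$-valued series $L(z)=\sum_nL_nz^n$ and $G(z)=\sum_nG_nz^n$. The
letters $X,Y$ will stand for $L$ or $G$. A \emph{word of length $r$} is one of the
$2^r$ products
\[
\Phi(z)=X^{(1)}(z_1)\cdots X^{(r)}(z_r),\qquad X^{(i)}\in\{L,G\}.
\]
The defining brackets read
\begin{equation}\label{fields}
\begin{aligned}
[L_m,L(z)]&=z^{-m}\big((D_z-2m)L(z)+\tfrac{m^3-m}{12}c\big),\ &
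[L_m,G(z)]&=z^{-m}(D_z-\tfrac{3m}2)G(z),\\
[G_m,G(z)]&=z^{-m}\big(-2L(z)+\tfrac{4m^2-1}{12}c\big), &
[G_m,L(z)]&=\tfrac12z^{-m}(D_z-3m)G(z).
\end{aligned}
\end{equation}

\begin{lemm}\label{rules}
\begin{enumerate}
\item If $pF=0$, then $p^2D_{z_i}F=0$.
\item If finitely many series $F_{ij}$ satisfy
$\sum_{i=1}^r\sum_{j\ge0}m^jz_i^{-m}F_{ij}\equiv0$ for every $m\in\bZ$, then each
$F_{ij}\equiv0$.
\item $(z-w)^4[X(z),Y(w)]=0$ and $(z-w)^2[G(z),[G(w),G_m]]=0$.
\end{enumerate}
\end{lemm}
\begin{proof}
(1) We have $p^2D_{z_i}F=pD_{z_i}(pF)-(D_{z_i}p)\,pF$.

(2) The $z_i^{-1}$ are distinct nonzero elements of the field $K$ of characteristic
zero. Hence the sequences $m\mapsto m^jz_i^{-m}$ are linearly independent over $K$.

(3) Multiplication by $z-w$ takes first differences of the coefficients of $z^kw^l$
along each line $k+l=\mathrm{const}$. On such a line $[X_k,Y_l]$ is a polynomial in
$k$ of degree at most $3$, and $[G_k,[G_l,G_m]]=(2k-l-m)G_{k+l+m}$ has degree at
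most $1$.
\end{proof}

\section{Cuspidal modules}

We begin with long words.

\begin{lemm}\label{long}
If $M$ is cuspidal, then $c=0$, and for some $r\ge2$ all words of length $r$ are
torsion.
\end{lemm}
\begin{proof}
Take $n$ larger than every $\dim\End M_\mu$, and put $r=3n$. Define distinct integers
$m_1,\dots,m_r$ by $(m_{3k-2},m_{3k-1},m_{3k})=(4^k,\,2\cdot4^k,\,-3\cdot4^k)$. The
operators $y_k=G_{m_{3k-2}}G_{m_{3k-1}}G_{m_{3k}}$ preserve each $M_\mu$. An
alternating $n$-linear map on $\End M_\mu$ is zero, so on $M$ we have
\begin{equation}\label{standard}
\sum_{\tau\in S_n}\sgn(\tau)\,y_{\tau(1)}\cdots y_{\tau(n)}=0.
\end{equation}

Put $T=\ad G(z_1)\cdots\ad G(z_r)$ and
\[
B_{ij}=[G(z_i),G_{m_j}]=z_i^{-m_j}\big(-2L(z_i)+\tfrac{4m_j^2-1}{12}c\big).
\]
Expand $T(G_{m_1}\cdots G_{m_r})$ by the Leibniz rule. By Lemma \ref{rules}(3), a
term in which two of the derivations act on the same factor is torsion. In each
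remaining term, $\ad G(z_i)$ acts on the $\pi(i)$-th factor for some $\pi\in S_r$.
This term has one minus sign for each pair $i'<i$ with $\pi(i')<\pi(i)$, and its
factors commute modulo torsion, again by Lemma \ref{rules}(3). Therefore
\[
T(G_{m_1}\cdots G_{m_r})\equiv(-1)^{\binom r2}\det B,\qquad
\det B:=\sum_{\pi\in S_r}\sgn(\pi)B_{1,\pi(1)}\cdots B_{r,\pi(r)}.
\]
Permuting the $y_k$ by $\tau$ permutes the columns of $B$ in blocks of three, which
multiplies $\det B$ by $\sgn(\tau)$. So applying $T$ to \eqref{standard} gives
$n!\det B\equiv0$. This is a relation
\begin{equation}\label{relation}
\sum_{I\subseteq\{1,\dots,r\}}a_IL_I\equiv0,\qquad
a_I\in R,\quad L_I=\prod_{i\in I}L(z_i),
\end{equation}
with products taken in increasing order. It is nontrivial, because the coefficient of
$L(z_1)\cdots L(z_r)$ in $\det B$ is $(-2)^r\det(z_i^{-m_j})\ne0$.

Suppose that $c\ne0$. Among all nontrivial relations of the form \eqref{relation},
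choose one with $\max\{|I|:a_I\ne0\}$ minimal. Since $L_\emptyset=\mathrm{id}_M$ is
not torsion, some $I$ with $a_I\ne0$ contains an index $i$. Apply $\ad L_m$ and use
Lemma \ref{rules}(2) to extract the coefficient of $m^3z_i^{-m}$. By \eqref{fields}
we get $\frac c{12}\sum_{I\ni i}a_IL_{I\setminus\{i\}}\equiv0$, contrary to
minimality.

Thus $c=0$, and $\det B\equiv0$ now says that $L(z_1)\cdots L(z_r)\equiv0$. Finally,
let $\Phi$ be a torsion word whose $i$-th letter is $L$. The coefficient of
$mz_i^{-m}$ in $[G_m,\Phi]$ is $\pm\frac32$ times the word obtained by changing that
letter to $G$. This word is torsion by Lemma \ref{rules}(2). Every word of length $r$
is reached by such changes.
\end{proof}

For the rest of this section we assume that
\begin{equation}\label{star}
\ker G_n\cap\ker G_{n+1}=0\quad\text{and}\quad G_nM+G_{n+1}M=M
\qquad\text{for all }n\in\bZ\setminus\{0,-1\}.
\end{equation}
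Section 4 shows that this holds unless $M$ is a highest or lowest weight module. Put
$P=M_\lambda\oplus M_{\lambda+1}$. For $n\ne0,-1$, the pair $(G_n,G_{n+1})$ embeds
$M_{\lambda-n}$ in $P$, so $M$ is cuspidal and $c=0$. The transposes of these
embeddings are surjective, and
$M_{\lambda+n+1}=G_nM_{\lambda+1}+G_{n+1}M_\lambda$. Hence
\begin{equation}\label{span}
M=P+\sum_{m\in\bZ}G_mP,\qquad M^\vee=P^*+\sum_{m\in\bZ}P^*G_m.
\end{equation}

The next lemma is the main step. We place an operator of rank one between two words,
so that their product splits into two independent factors.

\begin{lemm}\label{descent}
Let $r\ge2$. If all words of length $r+1$ are torsion, then so are all words of
length $r$.
\end{lemm}
\begin{proof}
In this proof $\Phi(z)$ and $\Psi(w)$ denote words of length $r$ in the variables
$z_1,\dots,z_r$ and $w_1,\dots,w_r$. We claim that one of the following holds:
\begin{enumerate}
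\item[(a)] the $M$-valued series $\Phi(z)v$ is torsion for all $\Phi$ and all
$v\in M$;
\item[(b)] the $M^\vee$-valued series $\phi\Psi(w)$ is torsion for all $\Psi$ and all
$\phi\in M^\vee$.
\end{enumerate}

Suppose that some $\Phi(z)v$ is not torsion. Let $\Psi$ and $\phi\in M_\nu^*$ be
arbitrary, and take $u\in\cU$ as in Lemma \ref{density}. Let $s$ be a new variable.
Moving $u$ to the right by \eqref{fields}, we can write $uX(s)$ as a finite sum of
terms $s^k(D_s^jY(s))u'$ with $u'\in\cU$. By the hypothesis and
Lemma \ref{rules}(1), there is a nonzero $q(z,s)\in R[s]$ that kills both
$\Phi(z)uL(s)$ and $\Phi(z)uG(s)$. The factor $(w_1-w_2)^4$ lets us interchange the
first two factors of $\Psi(w)$, up to sign. Hence both $q(z,w_1)$ and $q(z,w_2)$ kill
\[
(w_1-w_2)^4\,\Phi(z)\,u\,\Psi(w).
\]
The algebra $K[w_1,w_2]/(q(z,w_1),q(z,w_2))$ is finite dimensional over $K$. So for
large $k$ the $k+1$ monomials of degree $k$ in $w_1,w_2$ are linearly dependent in it.
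Clearing denominators and multiplying by $(w_1-w_2)^4$, we obtain a nonzero
$h\in R[w_1,w_2]$, \emph{homogeneous in $w$}, such that
\[
h\,\Phi(z)\,u\,\Psi(w)=0.
\]

Apply this to a vector $x\in M_\mu$. As $h$ is homogeneous in $w$, we may replace
$\Psi(w)x$ by its part of total degree $\nu-\mu$. This is its component in $M_\nu$,
which $u$ sends to $\phi(\Psi(w)x)\,v$. Thus
\[
\big(h\,\phi(\Psi(w)x)\big)\cdot\Phi(z)v=0\qquad\text{for all }x\in M.
\]
The first factor is a series in $w$ with coefficients in $R$. Each coefficient kills
$\Phi(z)v$, and is therefore zero. So $h\,\phi\Psi(w)=0$. Taking the coefficient of a
monomial in $z$ that occurs in $h$, we see that $\phi\Psi(w)$ is torsion. This proves
the claim.

In case (a), since $\dim P<\infty$, one nonzero $p\in R$ kills $\Phi(z)v$ for all
$\Phi$ and all $v\in P$. By \eqref{fields}, $[G_m,\Phi(z)]$ is an $R$-linear
combination of words of length $r$ and their first derivatives. Hence $p^2$ kills
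\[
\Phi(z)G_mv=\pm\big(G_m\Phi(z)v-[G_m,\Phi(z)]v\big)
\]
for all $m\in\bZ$ and $v\in P$, and \eqref{span} gives $p^2\Phi(z)=0$. In case (b),
choose a nonzero $p(w)$ that kills $\phi\Psi(w)$ for all $\Psi$ and all $\phi\in P^*$.
Then $p^2$ kills $\phi G_m\Psi(w)=\phi[G_m,\Psi(w)]\pm\phi\Psi(w)G_m$, and
\eqref{span} gives $p^2\Psi(w)=0$.
\end{proof}

\begin{lemm}\label{two}
There is $N\ge2$ such that $(z-w)^NX(z)Y(w)=0$ for all $X,Y\in\{L,G\}$. Equivalently,
on $M$ we have
\begin{equation}\label{diff}
\sum_{i=0}^N(-1)^i\binom NiX_{k+i}Y_{l-i}=0\qquad(k,l\in\bZ).
\end{equation}
\end{lemm}
\begin{proof}
By Lemmas \ref{long} and \ref{descent}, a nonzero polynomial kills all four words
$\Phi=X(z)Y(w)$. So does each of its homogeneous components, since the coefficient of
$z^kw^l$ in $\Phi$ shifts weights by $k+l$. Hence the ideal of those $p\in\bC[s]$ for
which $p(z/w)$ kills all four words is nonzero. Let $p$ be its monic generator.

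By \eqref{fields}, $[L_{-1},\Phi]=Q\Phi$, where $Q=zD_z+wD_w+\alpha z+\alpha'w$ with
constants $\alpha,\alpha'$ depending on $\Phi$. Therefore
\[
0=Q\big(p(z/w)\Phi\big)-[L_{-1},p(z/w)\Phi]=(z-w)\tfrac zw\,p'(z/w)\,\Phi .
\]
So $p$ divides $(s-1)p'$, which forces $p$ to be a power of $s-1$.
\end{proof}

We can now write down a homomorphism from $\Gamma(\lambda,b)$ to $M$.

\begin{theo}\label{cuspidal}
If $M$ satisfies \eqref{star}, then $M$ is a quotient of $\Gamma(\lambda,b)$ for some
$b\in\bC$.
\end{theo}
\begin{proof}
Since $c=0$, we work in $\fs/\bC C$. For $f=\sum_n f_nt^n\in\bC[t^{\pm1}]$ put
$X[f]=\sum_nf_nX_n$. Then
\begin{gather*}
\big[L[f],L[g]\big]=L[fD_tg-gD_tf],\qquad
\big[L[f],G[g]\big]=G[fD_tg-\tfrac12gD_tf],\\
\big[G[f],G[g]\big]=-2L[fg].
\end{gather*}
For $k\in\bN$, let $\fa_k$ be the span of the $L[f]$ and $G[f]$ with $f$ divisible by
$(t-1)^k$. These formulas give $[\fa_1,\fa_k]\subseteq\fa_k$. The action on $M$ extends
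to $\overline M=\prod_{i\in\bZ}M_{\lambda+i}$, and we write $e_i\in M_{\lambda+i}$ for
the components of $e\in\overline M$. With $N$ as in Lemma \ref{two}, the subspace
\[
E=\{e\in\overline M\mid\fa_Ne=0\}
\]
is $\bZ_2$-graded and stable under $\fa_1$.

\emph{The space $E$ is nonzero and finite dimensional.} Let $v\ne0$ be a weight
vector. Then $\sum_{n\in\bZ}G_nv\in\overline M$ is nonzero by \eqref{star}, and it is
killed by every $X[t^k(1-t)^N]$ by \eqref{diff}. So $E\ne0$. For $e\in E$, the equation
$L[(1-t)^N]e=0$ expresses $(\lambda+i)e_i$ in terms of $e_{i-1},\dots,e_{i-N}$, and
$L[(1-t^{-1})^N]e=0$ expresses it in terms of $e_{i+1},\dots,e_{i+N}$. So $e$ is
determined by $N$ consecutive components, chosen to include the one of weight $0$ if
$\lambda\in\bZ$.

\emph{Choice of an eigenvector.} Let $H=L[t-1]$. Choose a $\bZ_2$-homogeneous
eigenvector $e\in E$ of $H$ whose eigenvalue $\beta$ has the largest possible real
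part. Modulo $\fa_{k+1}$, the operator $\ad H$ multiplies $L[(t-1)^k]$ by $k-1$ and
$G[(t-1)^k]$ by $k-\frac12$. So it preserves $\fn=\fa_2+\bC G[t-1]$, and its
eigenvalues on $\fn/\fa_N$ are positive. A generalized eigenvector in $\fn/\fa_N$ with
eigenvalue $\gamma>0$ sends $e$ into the generalized eigenspace of $H$ on $E$ for
$\beta+\gamma$, which is zero. Hence $\fn e=0$.

\emph{The homomorphism.} Both $L_m-L_0-mH$ and $G_m-G_0$ lie in $\fn$, so they kill
$e$. Put $b=\beta+\frac12$ and $e_i'=-G_0e_i$. Taking components, we get
\[
L_me_i=\big(\lambda+i+m(b+\tfrac12)\big)e_{i+m},\qquad
G_me_i=G_0e_{i+m}=-e'_{i+m}.
\]
Since $G_0^2=-L_0$, it follows that
\begin{align*}
L_me_i'&=-G_0L_me_i+\tfrac m2G_me_i=(\lambda+i+mb)\,e'_{i+m},\\
G_me_i'&=2L_me_i+G_0^2e_{i+m}=(\lambda+i+2mb)\,e_{i+m}.
\end{align*}
These are the formulas \eqref{gamma}. So $t^i\mapsto e_i'$, $t^i\xi\mapsto e_i$ is a
nonzero homomorphism $\Gamma(\lambda,b)\to M$. It is onto because $M$ is simple.
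\end{proof}

\section{Main results}

We no longer assume \eqref{star}. It remains to see what happens when this condition
fails. The following fact is known (compare \cite[Section 4]{CLL}), and we include a
full proof.

\begin{lemm}\label{highest}
Suppose that $G_n$ and $G_{n+1}$ kill a nonzero vector of $M$. If $n\ge1$, then $M$ is
a highest weight module. If $n\le-2$, then $M$ is a lowest weight module.
\end{lemm}
\begin{proof}
The automorphism $L_m\mapsto-L_{-m}$, $G_m\mapsto\sqrt{-1}\,G_{-m}$, $C\mapsto-C$
reduces the second statement to the first. So let $n\ge1$. The subalgebra generated by
$G_n$ and $G_{n+1}$ contains $L_{2n}$ and $L_{2n+1}$, and hence $L_{2ni+(2n+1)j}$ for
all $i,j\in\bN$. Thus it contains $L_m$, and then also $G_m$, for all large $m$.
Consequently
\[
M(k)=\{v\in M\mid L_mv=G_mv=0\text{ for all }m\ge k\}
\]
is nonzero for large $k$. Each $M(k)$ is spanned by homogeneous weight vectors, and we
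need $M(1)\ne0$. So it suffices to show that $M(k+1)\ne0$ implies $M(k)\ne0$ for
$k\ge1$.

The space $M(k+1)$ is stable under $L_k$ and $G_k$. Let $v$ be a nonzero weight vector
in it. The vectors $L_{-jk}L_k^jv$ ($j\in\bN$) lie in one weight space, so there is a
relation
\[
\sum_{j=1}^Ja_jL_{-jk}L_k^jv=0,\qquad a_J\ne0.
\]
Applying $L_{(J+1)k}$ gives $\sum_{j=1}^Ja_j(J+1+j)L_{(J+1-j)k}L_k^jv=0$. The terms
with $j<J$ vanish, so $L_k^{J+1}v=0$. Hence some nonzero $v'\in M(k+1)$ is killed by
$L_k$. Now $L_kG_kv'=\frac k2G_{2k}v'=0$ and $G_k^2v'=-L_{2k}v'=0$. So $G_kv'\in M(k)$,
and if $G_kv'=0$, then $v'\in M(k)$.
\end{proof}

We arrive at the classification obtained in \cite{S} and in \cite[Theorem 4.3]{CLL}.

\begin{theo}\label{main}
Every simple weight $\fs$-module with finite dimensional weight spaces is a highest
weight module, a lowest weight module, or a simple quotient of $\Gamma(\lambda,b)$ for
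some $\lambda,b\in\bC$.
\end{theo}
\begin{proof}
Suppose that $M$ is neither a highest nor a lowest weight module. Then its support is
unbounded in both directions, and so is the support of $M^\vee$. Let $n\ne0,-1$. By
Lemma \ref{highest}, no nonzero vector of $M$ or of $M^\vee$ is killed by both $G_n$
and $G_{n+1}$. For $M$, this is the first half of \eqref{star}. For $M^\vee$, it says
that the graded subspace $G_nM+G_{n+1}M$ has zero annihilator in $M^\vee$, which is the
second half. Now Theorem \ref{cuspidal} applies.
\end{proof}

The classification of simple cuspidal modules follows as well.

\begin{coro}
Every nontrivial simple cuspidal $\fs$-module is a quotient of some
$\Gamma(\lambda,b)$.
\end{coro}
\begin{proof}
By Theorem \ref{main} and symmetry, it suffices to show that a simple cuspidal highest
weight module $M$ is trivial. Each $v\in M$ is killed by $L_m$ for large $m$. So the
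series $L(z_1)\cdots L(z_r)v$, if nonzero, has a largest monomial in the lexicographic
order that compares the exponents of $z_r,\dots,z_1$ in turn. Such a series is not
torsion. Lemma \ref{long} therefore gives $L_0^rM=0$ for some $r$, that is, $M=M_0$.
Then all $L_m,G_m$ with $m\ne0$ act as zero, and these elements generate $\fs$.
\end{proof}

\end{document}
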